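# The stochastic 2D Euler equations are solvable for every measure vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Maurelli solved the 2D Euler equations with transport noise for nonnegative initial vorticity of finite energy, under two structural conditions on the noise. We remove the energy, sign and structural hypotheses. First, we show that weak limits of nonnegative solutions are solutions even when Dirac masses are present: Poupaud's defect term vanishes. This gives nonnegative solutions for all nonnegative measures, for a class of noises that includes rough Kraichnan noise. Second, for Lipschitz noise, we construct a global solution on any given stochastic basis from every finite signed measure. Both results appear to be new even without noise.

## 1. Introduction

### 1.1 The equation

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ we consider
$$d\xi+(K*\xi)\cdot\nabla\xi\,dt+\sum_k\sigma_k\cdot\nabla\xi\circ dW^k=0 .$$
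Here $K=\nabla^\perp G$, $\Delta G=\delta_0-1$, $\int G=0$ and $z^\perp=(-z_2,z_1)$. The fields $\sigma_k$ are divergence free. A *stochastic basis* is a filtered probability space satisfying the usual conditions and carrying independent Brownian motions $W^k$.

Let $\mathcal M$ be the space of finite signed measures, with total variation norm $\|\cdot\|$. Following Delort and Schochet [D, S1, S2], set
$$H_\varphi(x,y)=\tfrac12K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))1_{x\ne y},\qquad \langle N(\mu,\nu),\varphi\rangle=\iint H_\varphi\,d\mu\,d\nu ,$$
and $N(\mu)=N(\mu,\mu)$. For a bounded function $\mu$, $N(\mu)=-\operatorname{div}(\mu\,K*\mu)$. Put
$$a=\sum_k\sigma_k\otimes\sigma_k,\qquad b=\tfrac12\operatorname{div}a,\qquad \mathcal L=\tfrac12a:D^2+b\cdot\nabla .$$

Let $\zeta$ be an adapted process with weak-\* continuous paths in a fixed ball of $\mathcal M$. We write $\mathcal D\zeta=f$ if, for every smooth $\varphi$,
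$$d\langle\zeta_t,\varphi\rangle=\big(\langle f_t,\varphi\rangle+\langle\zeta_t,\mathcal L\varphi\rangle\big)dt+\sum_k\langle\zeta_t,\sigma_k\cdot\nabla\varphi\rangle\,dW^k_t .$$
As in [BM], a *solution* is such a process $\xi$ with
$$\mathcal D\xi=N(\xi).\tag{1}$$

### 1.2 Known results

Brzeźniak and Maurelli [BM, Theorem 3.1] assume:

- **(A.1)** $\sum_k\|\sigma_k\|_{C^1}^2<\infty$;
- **(A.2)** $a$ is a constant multiple of the identity;
- **(A.3)** $\sum_k\sigma_k^i\partial_l\sigma_k^j=0$ for all $i,j,l$.

For nonnegative $\xi_0\in\mathcal M\cap H^{-1}$ they construct, on some stochastic basis, a nonnegative solution in $L^2(\Omega\times(0,T);H^{-1})$. Coghi and Maurelli [CM] treat all $\dot H^{-1}(\mathbb R^2)$ data for rough Kraichnan noise, using its regularizing effect. Both results require finite energy.

Without noise, the best results known to us are the following.

- Delort [D] and Vecchi–Wu [VW] treat finite-energy measures whose singular part has one sign.
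- Infinite energy is allowed for $L^1$ data [BBC], and for finitely many point vortices of one sign on an $L^p$ background, $p>2$ [LMN].
- For general nonnegative measures, Poupaud [P] solves the equation only up to an unknown extra term, a defect measure carried by the atoms of the solution.
- Li [Li] recently treated compactly supported signed measures in $H^{-1}(\mathbb R^2)$, with the bound $\|\xi_t\|\le\|\xi_0\|+\varepsilon$. The proof adapts the convex integration scheme of Bruè, Colombo and Kumar [BCK].

### 1.3 New results

We use two classes of noise.

**(L)** Condition (A.1) holds and $b$ is Lipschitz.

**(C)** There are noises $\sigma^n$ satisfying (L) such that
$$\sup_x\Big(\sum_k|\sigma^n_k(x)-\sigma_k(x)|^2+|b^n(x)-b(x)|\Big)\to0.\tag{2}$$

The hypotheses of [BM] imply (L), with $b=0$. The single condition $\sum_k\|\sigma_k\|_{C^2}^2<\infty$ also implies (L). Condition (A.1) alone implies (C), by truncating the series and mollifying. Class (C) also contains every Fourier noise
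$$q_k\frac{k^\perp}{|k|}\cos(2\pi k\cdot x),\qquad q_k\frac{k^\perp}{|k|}\sin(2\pi k\cdot x),\qquad \sum_{k\in\mathbb Z^2\setminus\{0\}}q_k^2<\infty,$$
since its truncations have $b^n=0$. This includes the Kraichnan noises.

**Theorem 1 (no energy hypothesis).** *Assume (C). Let $T>0$, and let $\xi_0\in\mathcal M$ have negative part $\xi_0^-\in L^1$. On some stochastic basis there is a solution on $[0,T]$ starting from $\xi_0$ such that almost surely, for all $t$ and all constants $c\ge0$,*
$$\|\xi_t\|\le\|\xi_0\|,\qquad \|(\xi_t+c)^-\|\le\|(\xi_0+c)^-\|.\tag{3}$$
*In particular $\xi_t\ge0$ if $\xi_0\ge0$. If (L) holds and $\xi_0\in H^{-1}$, the solution can be chosen to satisfy also*
$$\mathbb E\sup_{t\le T}\|K*\xi_t\|_2^2\le\|K*\xi_0\|_2^2+C_\sigma\|\xi_0\|^2(T+\sqrt T).\tag{4}$$

This contains the main theorem of [BM]. It follows from a stability theorem.

Fix a smooth radial probability density $\rho$ supported in the unit disc. For a compactly supported profile $w$, let $w_r$ be the periodization of $r^{-2}w(\cdot/r)$. Put $G^\lambda=G*\rho_\lambda*\rho_\lambda$, $K^\lambda=\nabla^\perp G^\lambda$ and $K^0=K$.

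**Theorem 2 (there is no defect).** *Let $\mathcal S\subset\mathcal M$ be weak-\* compact, with*
$$\kappa(c):=\sup_{\mu\in\mathcal S}\|(\mu+c)^-\|\to0\quad\text{as }c\to\infty.$$
*Let $\sigma^n,\sigma$ satisfy (C) and (2), and let $\lambda_n,\nu_n\ge0$ tend to zero. Let $(\xi^n,W^n)$ be $\mathcal S$-valued solutions on $[0,T]$ of (1) with $(K,\sigma,\mathcal L)$ replaced by $(K^{\lambda_n},\sigma^n,\mathcal L^n+\nu_n\Delta)$. Then their laws are tight on $C([0,T];\mathcal S)\times C([0,T])^{\mathbb N}$, and every limit point is the law of a solution of (1).*

For example, take $\sigma=0$ and nonnegative vorticities of bounded mass. Then every vanishing viscosity limit, vortex blob limit and point vortex limit solves (1), with no energy bound.

**Theorem 3 (no energy or sign hypothesis).** *Assume (L) and fix any stochastic basis. For every $\xi_0\in\mathcal M$ and $\varepsilon>0$ there is a solution on $[0,\infty)$ starting from $\xi_0$ such that almost surely*
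$$\sup_{t\ge0}\|\xi_t\|\le\|\xi_0\|+\varepsilon,\qquad \xi\in C((0,\infty);L^1\cap H^{-1}),$$
*and the datum is attained in the following sense.*

**(I)** *As $t\downarrow0$, $\|\xi_t\|\to\|\xi_0\|$. Moreover $\xi_t\to\xi_0$ in $L^1$ if $\xi_0\in L^1$, and in $H^{-1}$ if $\xi_0\in H^{-1}$.*

Taking the Brownian filtration gives probabilistically strong solutions. Compared with [Li], which is set in the plane, Theorem 3 allows noise, atoms and infinite energy.

The solutions in Theorem 3 come from convex integration. We do not claim that they preserve sign or are vanishing viscosity limits, so Theorem 3 does not supersede Theorems 1 and 2.

**Methods.** Theorem 2 rests on Itô's formula for a quadratic functional concentrated near the diagonal. Functionals of this kind were used to detect atoms by Ethier and Kurtz [EK].

In Theorem 3, the use of moving Lamb–Chaplygin dipoles and time averaging is due to [BCK]. An iteration that controls the vorticity in $L^1$ appears in [Li], and stochastic flows were used in convex integration in [HLP]. The new points here are dipoles carried by a co-moving stochastic flow, a duality argument that selects their paths, and an initial layer for arbitrary measures.

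## 2. Stochastic flows

We use the following standard facts, in which $|z|$ is the distance to $0$ on the torus. For $|z|<1/2$,
$$K(z)=\frac{z^\perp}{2\pi|z|^2}+K_{\rm reg}(z),$$
with $K_{\rm reg}$ smooth and odd. For $0<\lambda\le1$ and $j=1,2$,
$$|D^jG^\lambda(z)|\le \frac{C}{(\lambda+|z|)^{j}},\qquad \|K*\rho_\lambda*\mu\|_2^2=-\iint G^\lambda(x-y)\,d\mu\,d\mu.\tag{5}$$

Assume (L). Let $u_t$ be a progressively measurable divergence-free field with deterministic bounds in every $C^j$. The *flow from time $s$ with drift $u$* is the solution of
$$d\Phi_t=(u_t+b)(\Phi_t)\,dt+\sum_k\sigma_k(\Phi_t)\,dW^k_t,\qquad\Phi_s=\mathrm{id}.$$
Since the coefficients are Lipschitz, this is a jointly continuous flow of homeomorphisms [Ku, Theorem 4.5.1]. We identify it with its lift to $\mathbb R^2$.

The flow preserves area. For finitely many smooth $\sigma_k$ this is Liouville's theorem. In general, truncate and mollify $\sigma$ so that (2) holds. By Gronwall's lemma the corresponding flows converge in $L^2(\Omega)$, uniformly in $x$, and area preservation passes to the limit. Thus $\Phi_{t\#}g=g\circ\Phi_t^{-1}$ for functions $g$.

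**Lemma 4.** *Assume (L).*

*(a) If $t\mapsto g_t\in C(\mathbb T^2)$ is a bounded, $\mathcal F_s$-measurable $C^1$ path, then*
$$\mathcal D(\Phi_{t\#}g_t)=\Phi_{t\#}\dot g_t-\operatorname{div}(u_t\,\Phi_{t\#}g_t).$$

*(b) Let $\lambda>0$, and let $g\in C(\mathbb T^2)$ be $\mathcal F_s$-measurable with a deterministic bound. There is a flow such that $\zeta_t=\Phi_{t\#}g$ solves $\mathcal D\zeta=-\operatorname{div}(\zeta\,K^\lambda*\zeta)$.*

*(c) Let $u$ be independent of $x$, and let $m\ge1$ and $0<r\le1$. With probability at least $1-C_mr^2$, for all $t\in[s,s+mr]$ and $x,y\in\mathbb R^2$,*
$$\Big|\Phi_t(x)-x-\int_s^tu\Big|\le r^{1/3},\qquad|\Phi_t(x)-\Phi_t(y)-(x-y)|\le r^{1/4}(r+|x-y|).\tag{6}$$
*The constant $C_m$ does not depend on $u$ or $s$.*

*Proof.* (a) Apply Itô's formula to $g_t(x)\varphi(\Phi_t(x))$ and integrate in $x$.

(b) Insert $u_t(x)=\int K^\lambda(x-\Phi_t(y))g(y)\,dy$ in the flow equation. This gives an equation with globally Lipschitz coefficients for $\Phi_t-\mathrm{id}\in L^2(\mathbb T^2;\mathbb R^2)$. Its solution defines $u$, and by uniqueness it agrees with the flow with drift $u$. Now apply (a).

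(c) Let $U_t(x)=\Phi_t(x)-x-\int_s^tu$. The drift $u$ cancels in differences, so Gronwall's lemma gives $\mathbb E|\Phi_t(x)-\Phi_t(y)|^{30}\le C|x-y|^{30}$. By the Burkholder–Davis–Gundy (BDG) inequality, with suprema over $[s,s+mr]$,
$$\mathbb E\sup_t|U_t(x)|^{30}\le Cr^{15},\qquad\mathbb E\sup_t|U_t(x)-U_t(y)|^{30}\le Cr^{15}|x-y|^{30}.$$
Kolmogorov's criterion in $x$ gives $\mathbb E\sup_t\|U_t\|_{C^{11/12}}^{30}\le Cr^{15}$. Hence $\sup_t\|U_t\|_{C^{11/12}}\le r^{1/3}$ outside an event of probability $Cr^5$. Finally, $r^{1/3}d^{11/12}\le r^{1/4}(r+d)$ for $d\ge0$. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1 A defect cannot charge an atom

For a symmetric-matrix-valued measure $R$, write $\langle D^2:R,\varphi\rangle=\langle R,D^2\varphi\rangle$.

**Lemma 5.** *Assume (C). Suppose that $\mathcal D\xi=N(\xi)+D^2:R$, where $R_t(\omega)$ is a bounded, jointly weak-\* measurable family of symmetric-matrix-valued measures. Then for almost every $(\omega,t)$, $R_t(\{x\})=0$ at every atom $x$ of $\xi_t$.*

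*Proof.* The processes $\int_0^t\langle R_s,D^2\varphi\rangle ds$ are adapted, by the equation. Let $\Psi(x,y)$ be smooth and symmetric, and put $\varphi_t(x)=\int\Psi(x,y)\,\xi_t(dy)$. Then
$$\begin{aligned}d\iint\Psi\,d\xi_t\,d\xi_t={}&\Big[2\langle N(\xi_t),\varphi_t\rangle+2\langle R_t,D^2\varphi_t\rangle+\iint\mathcal L_2\Psi\,d\xi_t\,d\xi_t\Big]dt\\&+2\sum_k\langle\xi_t,\sigma_k\cdot\nabla\varphi_t\rangle\,dW^k_t,\end{aligned}\tag{7}$$
where
$$\mathcal L_2=\mathcal L_x+\mathcal L_y+\sum_{k,i,j}\sigma_k^i(x)\sigma_k^j(y)\partial_{x_i}\partial_{y_j}.$$
For trigonometric polynomials this is Itô's product rule. The general case follows because every term is continuous in $\Psi$ for the $C^2$ norm.

Fix a smooth radial cutoff $0\le\chi\le1$, supported in $\{|z|<1/4\}$ and equal to $1$ near $0$. For a smooth symmetric matrix field $B$ and $0<\epsilon\le1$, take
$$\Psi_\epsilon(x,y)=\tfrac14\chi\Big(\frac{x-y}\epsilon\Big)\,(x-y)\cdot\big(B(x)+B(y)\big)(x-y).$$
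Then $\|\Psi_\epsilon\|_{C^1}\le C\epsilon$ and $\|\Psi_\epsilon\|_{C^2}\le C$. The associated functions $\varphi^\epsilon_t$ satisfy the same bounds. Near any fixed point off the diagonal, $\Psi_\epsilon$ vanishes for small $\epsilon$. On the diagonal,
$$\nabla\Psi_\epsilon=0,\qquad D_x^2\Psi_\epsilon=D_y^2\Psi_\epsilon=-D_xD_y\Psi_\epsilon=B .$$

Integrate (7) in time and let $\epsilon\to0$.

- The left side tends to zero, and the martingale tends to zero in $L^2(\Omega)$.
- The kernels $H_{\varphi^\epsilon_t}$ are uniformly bounded and vanish on the diagonal. Off the diagonal they tend to zero, since $\nabla\varphi_t^\epsilon\to0$. So $\langle N(\xi_t),\varphi_t^\epsilon\rangle\to0$ boundedly.
- The functions $\mathcal L_2\Psi_\epsilon$ are uniformly bounded and tend to zero off the diagonal. On it they equal $\frac12a:B+\frac12a:B-a:B=0$.
- For every $x$, $D^2\varphi^\epsilon_t(x)\to\xi_t(\{x\})B(x)$, boundedly.

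By dominated convergence,
$$\int_0^t\!\int\xi_s(\{x\})\,B(x):R_s(dx)\,ds=0\quad\text{a.s.}$$
Let $t$ and $B$ range over countable dense sets. It follows that the measure $\xi_s(\{x\})R_s(dx)$ is zero for almost every $(\omega,s)$. ∎

### 3.2 Proof of Theorem 2

**Step 1: compactness.** Let $H^n_\varphi$ and $N^n$ be defined using $K^{\lambda_n}$. By (5), $|H^n_\varphi|\le C\|\varphi\|_{C^2}$. The BDG inequality therefore gives
$$\mathbb E|\langle\xi^n_t-\xi^n_s,\varphi\rangle|^4\le C_\varphi|t-s|^2 .$$
Countably many smooth test functions embed $\mathcal S$ as a compact subset of $\mathbb R^{\mathbb N}$, so Kolmogorov's criterion gives tightness.

Take a subsequence converging in law. By Skorokhod's theorem we may assume that $(\xi^n,W^n)\to(\xi,W)$ almost surely, on $\Omega=[0,1]$. Give each pair its own augmented filtration. Then $W^n$ and $W$ are Brownian for their filtrations, and the equations for $\xi^n$ persist.

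The integrands $(\langle\xi^n_t,\sigma^n_k\cdot\nabla\varphi\rangle)_k$ are bounded and converge in $\ell^2$, uniformly in $t$. Hence the stochastic integrals converge in probability [DGT, Lemma 2.1]. These standard points are written out in [BM, §§4.3–4.4]. The other linear terms converge by (2).

**Step 2: the defect.** Let
$$A^n(z)=\tfrac12\chi(z)\operatorname{sym}\big(K^{\lambda_n}(z)\otimes z\big),\qquad A^n(0)=0,$$
and define $A$ likewise from $K$. These functions are uniformly bounded, and $A^n\to A$ uniformly away from $0$. By Taylor's formula,
$$|H^n_\varphi(x,y)-A^n(x-y):D^2\varphi(x)|\le C_\varphi|x-y| .$$
Thus the functions inside the absolute value converge uniformly on $\mathbb T^2\times\mathbb T^2$ to a continuous limit. Define matrix-valued measures $R^n_t$ by
$$\langle R^n_t,B\rangle=\iint A^n(x-y):B(x)\,d\xi^n_t\,d\xi^n_t-\iint A(x-y):B(x)\,d\xi_t\,d\xi_t .$$
Then
$$\langle N^n(\xi^n_t)-N(\xi_t),\varphi\rangle-\langle R_t^n,D^2\varphi\rangle\to0\quad\text{boundedly}.$$
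The sequence $R^n$ is bounded in the dual of the separable space $L^1(\Omega\times(0,T);C(\mathbb T^2;\mathrm{Sym}))$. Let $R$ be a weak-\* limit point. Passing to the limit in the equation gives $\mathcal D\xi=N(\xi)+D^2:R$.

**Step 3: the defect is carried by the atoms.** This step follows [P]. Fix $(\omega,t)$, and let $\mu$ be the weak-\* limit of a subsequence of $|\xi^n_t|$. Then $|\xi_t|\le\mu$. Also,
$$|\xi^n_t|\le\xi^n_t+2c+2(\xi^n_t+c)^-,$$
so $\mu(\{x\})\le\xi_t(\{x\})+2\kappa(c)$ for every $x$. Letting $c\to\infty$ gives $\mu(\{x\})\le\xi_t(\{x\})$.

Split the integrals defining $R^n_t$ using $\chi((x-y)/\delta)$. The parts away from the diagonal cancel in the limit. Along the subsequence,
$$\limsup_n|\langle R^n_t,B\rangle|\le C\iint\chi\Big(\frac{x-y}\delta\Big)|B(x)|\,d\mu\,d\mu .$$
Let $\delta\to0$. Since every subsequence has a further subsequence of this kind, the full sequence satisfies
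$$\limsup_n|\langle R^n_t,B\rangle|\le C\sum_x|B(x)|\,\xi_t(\{x\})^2 .$$
By Fatou's lemma, $|\langle R_t,B\rangle|$ satisfies the same bound for almost every $(\omega,t)$. Using a countable dense set of fields $B$, we see that $R_t$ is carried by the atoms of $\xi_t$. Lemma 5 now gives $R=0$. ∎

### 3.3 Proof of Theorem 1

Let $\mathcal S$ be the set of measures satisfying the bounds (3). It is convex, weak-\* compact and invariant under area-preserving homeomorphisms. In particular it is invariant under mollification. Moreover
$$\kappa(c)\le\int(\xi_0^--c)^+\,dx\to0.$$

Apply Lemma 4(b) with the noise $\sigma^n$ from (C), with $\lambda=1/n$, and with datum $\xi_0*\rho_{1/n}$. The resulting processes $\xi^n$ take values in $\mathcal S$, so Theorem 2 gives the required solution.

Under (L), take $\sigma^n=\sigma$. Apply (7) to $\xi^n$, with $N^n$ in place of $N$, with $R=0$, and with $\Psi=G^{\lambda}(x-y)$. The nonlinear term vanishes because $K^\lambda*\xi^n=\nabla^\perp\varphi_t$. By (5) and (L), the function
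$$\mathcal L_2\Psi=\tfrac12\sum_k(\sigma_k(x)-\sigma_k(y))^{\otimes2}:D^2G^\lambda(x-y)+(b(x)-b(y))\cdot\nabla G^\lambda(x-y)$$
is bounded uniformly in $n$. The $k$-th martingale integrand is
$$\iint(\sigma_k(x)-\sigma_k(y))\cdot\nabla G^\lambda(x-y)\,d\xi^n_t\,d\xi^n_t,$$
which is at most $C\|\sigma_k\|_{C^1}\|\xi_0\|^2$ in absolute value. By (5) and the BDG inequality, (4) holds with $\rho_{1/n}*\xi^n_t$ in place of $\xi_t$. Lower semicontinuity and Fatou's lemma give (4). ∎

## 4. Tools for Theorem 3

From now on (L) holds. Let $X=L^1\cap H^{-1}$, with norm $\|f\|_X=\|f\|_1+\|K*f\|_2$.

### 4.1 The space of errors

For smooth $\varphi$ put
$$[\varphi]=\sup_{x,\ |e|=1}|e^\perp\cdot D^2\varphi(x)e| .$$
This controls $\partial_{12}\varphi$ and $(\partial_{11}-\partial_{22})\varphi$, hence $(\partial_1+i\partial_2)^2\varphi$, in $L^\infty$. The Calderón–Zygmund inequality gives $\|D^2\varphi\|_{24}\le C[\varphi]$. By Morrey's inequality,
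$$\|\nabla\varphi\|_{C^{11/12}}\le C[\varphi].\tag{8}$$

For a distribution $f$ let $\|f\|_Y=\sup\{\langle f,\varphi\rangle:[\varphi]\le1\}$. Let $Y$ be the closure of the smooth mean-zero functions in this norm. It is a separable Banach space of distributions, and test functions generate its Borel σ-field. Translations are isometries of $Y$, and $f*\rho_\lambda\to f$ as $\lambda\to0$, uniformly on compact subsets of $Y$.

By (8), a vector measure $V$ satisfies
$$\|\operatorname{div}V\|_Y\le C\|V\|,\qquad\|\operatorname{div}(V-V(\cdot-y))\|_Y\le C|y|^{11/12}\|V\|.\tag{9}$$
Hence $\operatorname{div}V\in Y$. Likewise, a mean-zero measure $\mu$ lies in $Y$, with $\|\mu\|_Y\le C\|\mu\|$.

**Lemma 6.** *For $\mu,\nu\in\mathcal M$ we have $N(\mu,\nu)\in Y$ and*
$$\|N(\mu,\nu)\|_Y\le C\|\mu\|\,\|\nu\|.\tag{10}$$
*If $\mu$ and $\nu$ are bounded functions, then*
$$\|N(\mu,\nu)\|_Y\le\|K*\mu\|_\infty\|K*\nu\|_1.\tag{11}$$

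*Proof.* For $0<|x-y|<1/4$ put $e=(x-y)/|x-y|$. The singular part of $K$ contributes
$$\frac1{4\pi}\int_0^1e^\perp\cdot D^2\varphi(y+s(x-y))\,e\,ds$$
to $H_\varphi(x,y)$. Together with (8), this gives $|H_\varphi|\le C[\varphi]$ and hence (10).

The contribution of $\{|x-y|>\delta\}$ to $N(\mu,\nu)$ is the divergence of a measure. The remainder has norm at most $C(|\mu|\otimes|\nu|)\{0<|x-y|\le\delta\}$, which tends to zero with $\delta$. So $N(\mu,\nu)\in Y$.

For bounded $\mu$ and $u=K*\mu$, integration by parts gives $\langle N(\mu),\varphi\rangle=\int u^\perp\cdot D^2\varphi\,u$. Polarization gives (11). ∎

### 4.2 Small profiles are almost translated

**Lemma 7.** *Let $w$ be Lipschitz and supported in the closed unit disc, and let $r\le2^{-8}$. Let $\Phi$ be an area-preserving homeomorphism satisfying the second inequality in (6). For any $x_0$, the function*
$$E=\Phi_\#\big(w_r(\cdot-x_0)\big)-w_r(\cdot-\Phi(x_0))$$
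*satisfies*
$$\|E\|_X+r^{-1}\|E\|_Y+r^{-1}\|\nabla E\|_Y\le C\operatorname{Lip}(w)\,r^{1/8}.$$

*Proof.* Normalize $\operatorname{Lip}(w)=1$, and work in the plane before periodizing. We have
$$E(\Phi(x))=w_r(x-x_0)-w_r(\Phi(x)-\Phi(x_0)).$$
By (6), both terms vanish if $|x-x_0|>2r$. Otherwise their arguments differ by at most $3r^{5/4}$. Thus $E$ is supported in a disc of radius $3r$, and $\|E\|_\infty\le Cr^{-7/4}$. Consequently
$$\|E\|_1\le Cr^{1/4},\qquad\|K*E\|_2\le\|K\|_{16/9}\|E\|_{16/15}\le Cr^{1/8}.$$
Since $E$ has mean zero, (8) gives $\|E\|_Y\le Cr\|E\|_1$ and $\|\nabla E\|_Y\le Cr^{11/12}\|E\|_1\le Cr^{7/6}$. ∎

### 4.3 The Lamb–Chaplygin dipole

Let $j_1$ be the first positive zero of the Bessel function $J_1=-J_0'$, and put
$$h(x)=2\Big(1-\frac{J_0(j_1|x|)}{J_0(j_1)}\Big)1_{|x|\le1}.$$
Then $h\in C^{1,1}$ and $\int h=2\pi$. Inside the disc, the Newtonian potential of $h$ is $|x|^2/2-h/j_1^2$ plus a constant, because both functions are radial and have Laplacian $h$.

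It follows that, for $v\in\mathbb R^2$, the planar vorticity $w=-v^\perp\cdot\nabla h$ has velocity $v-j_1^{-2}\nabla^\perp w$ inside the disc. Its transport term is therefore exactly $v\cdot\nabla w$.

On the torus, for small $r$, set
$$\omega^r_v=(-v^\perp\cdot\nabla h)_r=-r\,v^\perp\cdot\nabla h_r .$$
This is linear in $v$. By scaling,
$$N(\omega_v^r)=-r^{-1}v\cdot\nabla\omega^r_v-\operatorname{div}(\omega^r_v\,K_{\rm reg}*\omega_v^r).$$
Since $\omega^r_v$ has mean zero, $|K_{\rm reg}*\omega^r_v|\le Cr|v|$ on its support. Also $\|K*\omega^r_v\|_p\le C_pr|v|\|h_r\|_p$ for $1<p<\infty$; we use $p=2$ and $p=4/3$. Hence, with an absolute constant $C_0$,
$$\|\omega^r_v\|_X\le C_0|v|,\qquad\|K*\omega^r_v\|_1\le Cr^{1/2}|v|,\qquad\|N(\omega^r_v)+r^{-1}v\cdot\nabla\omega^r_v\|_Y\le Cr|v|^2.\tag{12}$$

### 4.4 Choosing the paths of the dipoles

A *stroke* is a smooth path $\gamma:[0,1]\to\mathbb R^2$ with $\gamma'$ compactly supported in $(0,1)$. Define
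$$P_\gamma(\theta)=-2\pi\,\gamma''(\theta)^\perp\cdot\nabla\delta_{\gamma(\theta)},\qquad\Lambda_\gamma=\int_0^1P_\gamma(\theta)\,d\theta .$$
We will see that $P_\gamma$ is the forcing needed to steer a small dipole along $\gamma$. By (9), it is a continuous $Y$-valued function. Integration by parts gives
$$\langle\Lambda_\gamma,\varphi\rangle=-2\pi\int_0^1(\gamma')^\perp\cdot D^2\varphi(\gamma)\,\gamma'\,d\theta.\tag{13}$$

**Lemma 8.** *For $\delta>0$, the closed convex hull $\mathcal C$ of $\{\Lambda_\gamma:\|\gamma'\|_\infty\le\sqrt\delta\}$ contains every $f\in Y$ with $\|f\|_Y\le\delta$.*

*Proof.* Otherwise the Hahn–Banach theorem gives such an $f$, a functional $\ell\in Y^*$ and a number $c$ with $\ell\le c$ on $\mathcal C$ and $\ell(f)>c$.

The smooth function $\varphi(x)=\ell(\rho_\lambda(\cdot-x)-1)$ satisfies $\langle g,\varphi\rangle=\ell(g*\rho_\lambda)$ for $g\in Y$. Since $\mathcal C$ is closed, convex and translation invariant, $\langle\Lambda_\gamma,\varphi\rangle\le c$ whenever $\|\gamma'\|_\infty\le\sqrt\delta$.

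Fix $\beta\in C_c^\infty(0,1)$ with $\|\beta\|_\infty<1$ and $\pi\int\beta^2=1$. For a point $x$ and a unit vector $e$, take
$$\gamma(\theta)=x+k^{-1}\sqrt\delta\,\beta(\theta)\sin(k\theta)\,e .$$
The speed bound holds for large $k$. Letting $k\to\infty$ in (13) gives $-\delta\,e^\perp\cdot D^2\varphi(x)e\le c$. Replacing $e$ by $e^\perp$ reverses the sign of the left side, so $\delta[\varphi]\le c$.

Therefore $\ell(f*\rho_\lambda)=\langle f,\varphi\rangle\le c$. Letting $\lambda\to0$ gives a contradiction. ∎

## 5. Proof of Theorem 3

Call a $Y$-valued process on $[0,1]$ *regular* if it is adapted and càdlàg, with jumps confined to a finite deterministic set of times. Its value at $t=1$ plays no role, and suprema of such processes are taken over $t<1$.

An *approximate solution* is a process $\zeta$ on $[0,1]$, as in §1.1, such that:

- its paths are continuous from $(0,1]$ to $C(\mathbb T^2)$;
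- $\mathcal D\zeta=N(\zeta)+F$, where the *error* $F$ is regular and $F_0=0$.

### 5.1 Producing a prescribed forcing

**Lemma 9.** *Let $0<s<s'\le1$ and $\delta,\epsilon>0$. Let $f\in Y$ be deterministic, with $\|f\|_Y\le\delta$. There is a bounded, adapted, continuous $C(\mathbb T^2)$-valued process $\eta$, vanishing outside $(s,s')$ and with $\mathcal D\eta$ regular, such that with probability at least $1-\epsilon$, for all $t\in[s,s')$,*
$$\|\eta_t\|_X\le C_0\sqrt\delta+\epsilon,\qquad\|K*\eta_t\|_1\le\epsilon,\qquad\|\mathcal D\eta_t-N(\eta_t)-f\|_Y\le\epsilon .$$

*Proof.* By Lemma 8, choose strokes $\gamma_1,\dots,\gamma_m$ of speed at most $\sqrt\delta$, with repetitions allowed, such that $\bar P=\frac1m\sum_i\Lambda_{\gamma_i}$ is within $\epsilon/3$ of $f$.

Let $P:[0,m]\to Y$ be the concatenation of the functions $P_{\gamma_i}$. Its average is $\bar P$. Put
$$Q(\theta)=\int_0^\theta(\bar P-P(\theta'))*\rho_\lambda\,d\theta' .$$
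Then $Q$ is smooth in space, has spatial mean zero, and vanishes at $\theta=0$ and $\theta=m$. Fix $\lambda$ so small that
$$\sup_\theta\|P(\theta)+Q'(\theta)-f\|_Y\le2\epsilon/3.\tag{14}$$

Let $r=(s'-s)/(mn)$ with $n$ a large integer. Divide $[s,s']$ into $n$ periods of length $mr$, and each period into $m$ slots of length $r$. The constants below may depend on all previous choices, but not on $r$.

*The dipoles.* On the $i$-th slot $[t_1,t_1+r]$ of a period, write $\gamma=\gamma_i$, $\theta=(t-t_1)/r$ and $v=\gamma'(\theta)$. Let $\Phi$ be the flow from $t_1$ with the spatially constant drift $v/r$. Define
$$d_t=\Phi_{t\#}\big(\omega^r_v(\cdot-\gamma(0))\big),\qquad Z_t=\Phi_t(\gamma(0)).$$
The process $d$ vanishes near both ends of the slot, so the pieces join continuously. By Lemma 4(a) and linearity in $v$,
$$\mathcal Dd_t=-r^{-1}v\cdot\nabla d_t+r^{-1}\Phi_{t\#}\big(\omega^r_{\gamma''(\theta)}(\cdot-\gamma(0))\big).\tag{15}$$

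*The corrector.* On a period $[t_2,t_2+mr]$, let $\psi$ be the flow from $t_2$ with zero drift, and put
$$z_t=r\,\psi_{t\#}Q\big((t-t_2)/r\big).$$
This vanishes at both ends of the period, and $\mathcal Dz_t=\psi_{t\#}Q'((t-t_2)/r)$.

Set $\eta=d+z$. It is bounded, adapted and continuous, and $\mathcal D\eta$ is regular by (9).

*Estimates.* We have used $O(1/r)$ flows. By Lemma 4(c), all of them satisfy (6) outside an event of probability $O(r)$. We work outside that event.

Apply Lemma 7 to both terms of (15). In $Y$,
$$\mathcal Dd_t=-r^{-1}v\cdot\nabla\omega^r_v(\cdot-Z_t)-\gamma''(\theta)^\perp\cdot\nabla h_r(\cdot-Z_t)+O(r^{1/8}).$$
By Lemma 7, (10) and (12),
$$N(d_t)=-r^{-1}v\cdot\nabla\omega^r_v(\cdot-Z_t)+O(r^{1/8}).$$
By (6), $|Z_t-\gamma(\theta)|\le r^{1/3}$. Since $\int h=2\pi$, subtracting and using (9) gives
$$\mathcal Dd_t-N(d_t)=P_\gamma(\theta)+O(r^{1/8}).$$

Next, $\|z_t\|_\infty=O(r)$, so $N(\eta_t)-N(d_t)=O(r)$ by (10). By (6), $\mathcal Dz_t-Q'$ is a mean-zero function of size $O(r^{1/3})$. Altogether,
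$$\mathcal D\eta_t-N(\eta_t)=(P+Q')\big((t-t_2)/r\big)+O(r^{1/8})\quad\text{in }Y.$$
Lemma 7 and (12) also give
$$\|\eta_t\|_X\le C_0\sqrt\delta+O(r^{1/8}),\qquad \|K*\eta_t\|_1=O(r^{1/8}).$$
Use (14) and take $n$ large. ∎

### 5.2 Reducing a random error

**Lemma 10.** *Let $\zeta$ be an approximate solution with error $F$, and let $\delta,\epsilon>0$. There is an approximate solution $\tilde\zeta$, equal to $\zeta$ near $t=0$ and with error $\tilde F$, such that with probability at least $1-\epsilon$:*

- *$\sup_t\|\tilde\zeta_t-\zeta_t\|_X\le C_0\sqrt\delta+\epsilon$;*
- *$\|\tilde F_t\|_Y\le\epsilon$ at every $t<1$ at which $\|F_t\|_Y\le\delta$.*

*Proof.* Let $\Pi$ be the radial retraction of $Y$ onto its closed ball of radius $\delta$. Then $\Pi F$ is regular and vanishes at $0$.

Take a fine deterministic partition $0=s_0<s_1<\dots<s_I=1$ containing the jump times. Approximate $-\Pi F_{s_i}$ by a finite sum
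$$f_i=\sum_j1_{\Omega_{ij}}f_{ij},\qquad \|f_{ij}\|_Y\le\delta,$$
where the $f_{ij}$ are deterministic and the events $\Omega_{ij}\in\mathcal F_{s_i}$ partition $\Omega$. Take $f_0=0$. By piecewise uniform continuity and separability of $Y$, we can arrange that with probability at least $1-\epsilon/3$,
$$\|\Pi F_t+f_i\|_Y\le\epsilon/3\quad\text{for all $i$ and all }t\in[s_i,s_{i+1}).$$
Then choose $L$ such that $\sup_{t\ge s_1}\|K*\zeta_t\|_\infty\le L$ with probability at least $1-\epsilon/3$.

For $i\ge1$, let $\eta^{ij}$ be given by Lemma 9 for $f_{ij}$ on $[s_i,s_{i+1}]$, with tolerance $\epsilon'$. Set
$$\eta=\sum_{i\ge1,\,j}1_{\Omega_{ij}}\eta^{ij},\qquad\tilde\zeta=\zeta+\eta .$$
Since $\Omega_{ij}\in\mathcal F_{s_i}$, the process $\eta$ is adapted and $\mathcal D\eta=\sum1_{\Omega_{ij}}\mathcal D\eta^{ij}$. The new error is regular by (10). On $[s_i,s_{i+1})$ it equals
$$\tilde F=(F+f_i)+\big(\mathcal D\eta-N(\eta)-f_i\big)-2N(\zeta,\eta).$$
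Outside the exceptional events, and when $\|F_t\|_Y\le\delta$, the three terms have norms at most $\epsilon/3$, $\epsilon'$ and $2L\epsilon'$. The last bound uses (11). There are finitely many pairs $(i,j)$, so a sufficiently small $\epsilon'$ proves the lemma. ∎

### 5.3 The initial layer

**Lemma 11.** *Let $\mu$ be an $\mathcal F_0$-measurable random measure with a deterministic bound on $\|\mu\|$, and let $\epsilon>0$. There is an approximate solution $\zeta$ with $\zeta_0=\mu$ that satisfies (I) almost surely, and such that*
$$\sup_t\|\zeta_t\|\le\|\mu\|+\epsilon,\qquad\mathbb P\Big(\sup_t\|F_t\|_Y\le\epsilon\Big)\ge1-\epsilon .$$

*Proof.* Let $\psi$ be the flow from $0$ with zero drift. Apply Lemma 4(c) with $m=2$ and dyadic $r$. By the Borel–Cantelli lemma, almost surely $\psi_t$ satisfies (6) with $r=t$ for all sufficiently small $t$. All limits below are almost sure, as $t\downarrow0$.

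Put $p_t=N(\mu)*\rho_{t^{1/20}}$. Since $|\langle N(\mu),\varphi\rangle|\le C\|\varphi\|_{C^2}$,
$$\|p_t\|_\infty\le Ct^{-1/5},\qquad\|\nabla p_t\|_\infty\le Ct^{-1/4}.$$
Define
$$\zeta_t=\psi_{t\#}\Big(\mu*\rho_t+\int_0^tp_s\,ds\Big),\qquad\mu_t=\psi_{t\#}\mu .$$
Then $\zeta_t\rightharpoonup\mu$ and $\|\zeta_t\|\le\|\mu\|+Ct^{4/5}$. Integrating Lemma 7 in $x_0$ against $\mu$ gives
$$\|\zeta_t-\mu_t*\rho_t\|_X\to0.\tag{16}$$

*Step 1: $\mathcal D\zeta_t\to N(\mu)$ in $Y$.* We have $\partial_t\rho_t=t^{-1}w_t$ for the profile $w=-\operatorname{div}(x\rho)$. By Lemma 4(a), for $t>0$,
$$\mathcal D\zeta_t=t^{-1}\psi_{t\#}(\mu*w_t)+\psi_{t\#}p_t .$$
By Lemma 7, the first term differs from $t^{-1}\mu_t*w_t$ by $O(t^{1/8})$ in $Y$. The moments of $w$ of orders zero and one vanish, so (8) gives $\|w_t\|_Y\le Ct^{23/12}$. Hence the first term tends to zero.

For the second term, $\psi_{t\#}p_t-p_t$ has mean zero and is bounded by $Ct^{1/3-1/4}$. Moreover $p_t\to N(\mu)$ in $Y$, because $N(\mu)\in Y$ by Lemma 6.

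*Step 2: $N(\zeta_t)\to N(\mu)$ in $Y$.* By (10) and (16), it suffices to treat $N(\mu_t*\rho_t)$. Its distance from $N(\mu)$ is at most
$$\iint\big\|N\big(\rho_t(\cdot-\psi_tx),\rho_t(\cdot-\psi_ty)\big)-N(\delta_x,\delta_y)\big\|_Y\,|\mu|(dx)\,|\mu|(dy).$$
The integrand is bounded, by (10). For $x\ne y$ it tends to zero, because by (8) the family $\{H_\varphi:[\varphi]\le1\}$ is equicontinuous off the diagonal.

For $x=y$ we have $N(\delta_x)=0$. Radial vorticities are stationary in the plane and $K_{\rm reg}(0)=0$, so
$$N(\rho_t)=-\operatorname{div}(\rho_t\,K_{\rm reg}*\rho_t)=O(t)\quad\text{in }Y.$$
Dominated convergence completes this step.

Thus $F_t=\mathcal D\zeta_t-N(\zeta_t)\to0$ in $Y$, and the equation extends to $t=0$ with $F_0=0$.

*Step 3: property (I).* Lower semicontinuity and the bound on $\|\zeta_t\|$ give $\|\zeta_t\|\to\|\mu\|$.

The maps $g\mapsto\psi_{t\#}(g*\rho_t)$ are contractions of $L^1$. They converge to the identity on continuous functions, hence on $L^1$. This gives $\zeta_t\to\mu$ in $L^1$ when $\mu\in L^1$.

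By (5) and (6),
$$|G^t(\psi_tx-\psi_ty)-G^t(x-y)|\le Ct^{1/4}$$
for small $t$. If $\mu\in H^{-1}$, the identity in (5) therefore gives
$$\|K*\rho_t*\mu_t\|_2^2\le\|K*\mu\|_2^2+Ct^{1/4}.$$
Together with weak convergence and (16), this implies $\zeta_t\to\mu$ in $H^{-1}$.

*Step 4: continuation.* Choose a deterministic $t_0\in(0,1)$ such that $Ct_0^{4/5}\le\epsilon$ and $\mathbb P(\sup_{t\le t_0}\|F_t\|_Y>\epsilon)\le\epsilon$. The function $\zeta_{t_0}$ is continuous, with a deterministic bound.

On $[t_0,1]$, replace $\zeta$ by the process of Lemma 4(b) starting from $\zeta_{t_0}$. This process preserves the $L^1$ and $L^\infty$ norms. Its error is $\operatorname{div}(\zeta\,(K-K^\lambda)*\zeta)$, whose $Y$ norm is at most
$$C\|\zeta_{t_0}\|_\infty^2\|K-K^\lambda\|_1.$$
This is at most $\epsilon$ for small $\lambda$. ∎

### 5.4 Conclusion

**A solution up to a stopping time.** Let $\mu$ be as in Lemma 11, and let $\epsilon>0$. Choose $\delta_q>0$ with
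$$\sum_{q\ge0}\big(C_0\sqrt{\delta_q}+\delta_q\big)\le\epsilon .$$
Let $\zeta^0$ be given by Lemma 11 with tolerance $\delta_0$. Obtain $\zeta^{q+1}$ from $\zeta^q$ by Lemma 10, with parameters $(\delta_q,\delta_{q+1})$. With probability at least $1-\epsilon$, for all $q$ and all $t<1$,
$$\|F^q_t\|_Y\le\delta_q,\qquad\|\zeta^{q+1}_t-\zeta^q_t\|_X\le C_0\sqrt{\delta_q}+\delta_{q+1}.\tag{17}$$

Let $\tau$ be the infimum of the times $t<1$ at which (17) fails for some $q$, with $\tau=1$ if there are none. It is a countable infimum of hitting times of open sets by adapted right-continuous processes, so it is a stopping time. Also $\mathbb P(\tau<1)\le\epsilon$.

The first bound in (17) holds on $[0,\tau)$. By continuity, the second holds on $[0,\tau]$. Hence $\zeta^q_{t\wedge\tau}-\zeta^0_{t\wedge\tau}$ converges in $X$, uniformly in $(t,\omega)$. The limit is adapted, continuous in $X$, zero at $t=0$, and of norm at most $\epsilon-\delta_0$.

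Put $\xi=\lim_q\zeta^q$ on $[0,\tau]$. The convergence is uniform in total variation, so the linear and stochastic terms of the stopped equation converge. The nonlinear term converges by (10), and the errors tend to zero. Thus $\xi$ solves (1) on $[0,\tau]$, with $\xi_0=\mu$ and
$$\sup_{t\le\tau}\|\xi_t\|\le\|\mu\|+\epsilon .$$
On $\{\tau>0\}$ it belongs to $C((0,\tau];X)$ and satisfies (I).

**A global solution.** Set $T_0=0$. Suppose that $\xi$ has been constructed up to a bounded stopping time $T_{n-1}$. Apply the preceding construction with tolerance $2^{-n}\varepsilon$ to the datum $\xi_{T_{n-1}}$, the filtration $(\mathcal F_{T_{n-1}+t})_{t\ge0}$ and the Brownian motions $W_{T_{n-1}+t}-W_{T_{n-1}}$. This extends the solution to a stopping time $T_n=T_{n-1}+\tau_n$.

Since $\sum_n\mathbb P(\tau_n<1)<\infty$, almost surely $\tau_n=1$ for all large $n$. Hence $T_n\to\infty$. The increases in total variation sum to at most $\varepsilon$.

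Property (I) at $t=0$ comes from the first stage of positive length. At a junction $T_n>0$, the solution lies in $X$ and is left-continuous in $X$. It is right-continuous in $X$ by property (I) for the next stage of positive length. Therefore $\xi\in C((0,\infty);X)$, and Theorem 3 is proved. ∎
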